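\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\hg}{\mathfrak h}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\zg}{\mathfrak z}
\newcommand{\pg}{\mathfrak p}
\newcommand{\sg}{\mathfrak s}
\newcommand{\spg}{\mathfrak{sp}}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
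\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Hypersymplectic structures with large holonomy]{Nilpotent groups and hypersymplectic structures on $\RR^{4n}$ with large holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary: 53C50, 53C29; Secondary: 53C26, 22E25.}

\begin{document}

\begin{abstract}
For every $n\geq 18$ we construct a complete hypersymplectic structure on $\RR^{4n}$, invariant by a simply transitive 3-step nilpotent group with lattices, whose holonomy group contains $\Sp(2n-12,\RR)$. We prove that 3-step groups never reach the full group $\Sp(2n,\RR)$, and that 2-step groups have abelian holonomy. The same construction gives non-flat 2-step examples for all $n\geq 2$, which disproves a conjecture of Conti and Gil-Garc\'ia. It also gives incomplete hypersymplectic nilmanifolds whose holonomy contains $\Sp(2n-4,\RR)$.
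\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a metric of signature $(2n,2n)$ on a manifold, and let $J,E$ be $g$-skew endomorphisms of the tangent bundle with
\[ J^2=-\Id,\qquad E^2=\Id,\qquad JE=-EJ. \]
The triple $(J,E,g)$ is called hypersymplectic when the three forms
\[ \omega_1=g(J\cdot,\cdot),\qquad \omega_2=g(E\cdot,\cdot),\qquad \omega_3=g(JE\cdot,\cdot) \]
are closed. In that case $J$ and $E$ are parallel, so the holonomy group lies in $\Sp(2n,\RR)$ and $g$ is neutral K\"ahler and Ricci flat (\cite{Hi}).

Andrada and Dotti \cite{AD} obtained complete left-invariant hypersymplectic structures on nilpotent Lie groups of step at most 3, including non-flat ones with compact quotients. A metric in their family is flat precisely when the step is at most 2, and their formulas show that its holonomy is always abelian. Other constructions on Lie groups appear in \cite{A,NB}. Bazzoni, Gil-Garc\'ia and Latorre \cite{BGL} found complete 4-step examples. Conti and Gil-Garc\'ia \cite{CG} then found non-flat examples of every step $k\geq 3$, and conjectured that all 2-step examples are flat.

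Less is known about how large the holonomy can be. In neighbouring geometries, Kath and Olbrich \cite{KO} gave indefinite hyperk\"ahler symmetric spaces with non-abelian holonomy, and Andrada, Barberis and Brienza \cite{ABB} proved that the Obata connection of a 2-step hypercomplex nilmanifold has abelian holonomy algebra. We know of no earlier left-invariant hypersymplectic metric on a nilpotent group which has non-solvable holonomy, or which is incomplete.

Our main aim is to show that, in the setting of \cite{AD}, non-flatness can be improved to holonomy filling almost all of $\Sp(2n,\RR)$. Let $H_{n,k}\subset\Sp(2n,\RR)$ be the subgroup fixing every vector of a $k$-dimensional isotropic subspace of $\RR^{2n}$. It is a semidirect product of $\Sp(2n-2k,\RR)$ and a unipotent group. Hence it is connected, and its codimension is $2nk-\binom k2$. We prove the following statements about left-invariant hypersymplectic structures on simply connected nilpotent Lie groups of dimension $4n$.
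\begin{enumerate}
\item For every $n\geq 18$ there is a complete one, on a 3-step group with lattices, whose holonomy group is $H_{n,6}$ (Theorem \ref{main}).
\item In step at most 3 the holonomy always lies in a conjugate of $H_{n,1}$. In step 2 the metric is symmetric, with abelian holonomy (Theorem \ref{bounds}).
\item For every $n\geq 2$ there is a complete non-flat one on a 2-step group with lattices. Thus the conjecture of \cite{CG} is false (Theorem \ref{twostep}).
\item For infinitely many $n$ there is an incomplete one with holonomy $H_{n,2}$, on a group of step at most 5 with lattices (Theorem \ref{incomplete}).
\end{enumerate}
By (2), the step in (1) is the lowest possible, and the codimension $12n-15$ obtained there cannot be reduced below $2n$ in step 3.

The paper is organized in the following way. In \S 2 we attach a nilpotent Lie group to a module over an exterior algebra, and in \S 3 we equip it with a hypersymplectic structure. In \S 4 we reduce the computation of the holonomy to a question on Jordan algebras, study the geodesics, and prove (2). The examples are in \S 5. The smallest of them lives on two copies of the split quaternions: for a non-zero $\nu$ with $\nu^2=0$, the bracket
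\begin{equation}\label{eight}
[(X,p),(X',p')]=\big(\nu X'\im p-\nu X\im p',\ 2\re(\overline{X'}\nu X)\big)
\end{equation}
is 2-step nilpotent, and the standard neutral inner product defines a non-flat hypersymplectic metric on the corresponding group. Some open problems are collected in \S 6.

\section{A nilpotent group structure on $\RR^{4n}$}

In this section we build a Lie algebra from a family of anticommuting endomorphisms. We first fix the notation.

The algebra $\BB$ of split quaternions has a basis $1,u_1,u_2,u_3$, where the $u_i$ anticommute and
\[ u_1^2=-1,\qquad u_2^2=u_3^2=1,\qquad u_3=u_2u_1. \]
The $u_i$ span $\im\BB$, on which conjugation is $-\Id$. For $u,v\in\im\BB$ the element $uv+vu$ is real. The inner product $\la p,q\ra=\re(\bar pq)$ has signature $(2,2)$. Inner products will always be symmetric and non-degenerate, of arbitrary signature, and $^*$ will denote the adjoint.

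A {\em Hermitian module} is a right $\BB$-module $\mg$ with an inner product $g$ such that $g(Xq,X')=g(X,X'\bar q)$. We write $\rho_qX=Xq$, $J=\rho_{u_1}$ and $E=\rho_{u_2}$. Then $(J,E,g)$ satisfies the algebraic conditions of \S 1, and every such triple arises in this way. Let $\spg(\mg)$ be the Lie algebra of skew $\BB$-linear endomorphisms. If $\dim\mg=4n$, restriction to the symplectic space $(\ker(E-\Id),\omega_1)$ identifies $\spg(\mg)$ with $\spg(2n,\RR)$. Totally null submodules of real dimension $2k$ correspond to isotropic subspaces of dimension $k$.

If $Y$ is a real inner product space, then $Y\otimes\BB$ is a Hermitian module for the product inner product. Its $\BB$-linear endomorphisms form the algebra $\End(Y)\otimes\BB$, where
\[ (T\otimes q)(y\otimes p)=Ty\otimes qp,\qquad (T\otimes q)^*=T^*\otimes\bar q. \]

Now fix a Hermitian module $\mg$ and an inner product space $V$. We identify $V$ with $V\otimes1$ and put $\ag=V\otimes\im\BB$, so that $V\otimes\BB=V\oplus\ag$. Suppose given linear maps $N:V\to\spg(\mg)$ and $S:\ag\to\spg(\mg)$ such that
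\begin{equation}\label{data}
\begin{gathered}
N_bN_c+N_cN_b=0,\qquad [N_b,S_{c\otimes v}]=0,\\
[S_{b\otimes u},S_{c\otimes v}]=-(uv+vu)N_bN_c
\end{gathered}
\end{equation}
for all $b,c\in V$ and $u,v\in\im\BB$. Define a linear map $M:V\otimes\BB\to\End(\mg)$ by $M_{b\otimes q}=N_b\rho_q$. Then $M_b=N_b$ is skew for $b\in V$, while $M_\xi$ is symmetric for $\xi\in\ag$. Every $M_\xi$ commutes with every $S_{\xi'}$. We set
\[ D_\xi=M_\xi+S_\xi,\qquad\text{so that}\qquad D_\xi^*=M_\xi-S_\xi\qquad(\xi\in\ag). \]

\begin{thm}\label{algebra}
The space $\ggo=\mg\oplus V\oplus\ag$ has a Lie bracket for which $V$ is central, $\ag$ is abelian, $[\mg,\mg]\subset V$, and
\begin{equation}\label{bracket}
[\xi,X]=D_\xi X,\qquad \la[X,X'],b\ra=2g(N_bX,X')
\end{equation}
for $\xi\in\ag$, $X,X'\in\mg$ and $b\in V$.
\end{thm}

\begin{proof}
The Jacobi identity only has to be checked on triples $(\xi,\xi',X)$ and $(\xi,X,X')$. On the former it says that the $D_\xi$ commute. By \eqref{data},
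\[ [M_{b\otimes u},M_{c\otimes v}]=N_bN_c(\rho_u\rho_v+\rho_v\rho_u)=(uv+vu)N_bN_c, \]
and this cancels $[S_{b\otimes u},S_{c\otimes v}]$. On the latter it says that $N_bD_\xi+D_\xi^*N_b=0$. This holds because $N_b$ anticommutes with $M_\xi$ and commutes with $S_\xi$.
\end{proof}

Our main source of solutions of \eqref{data} is the following. Let $d\geq2$ be even. A {\em skew $\Lambda V$-module of length $d$} is an inner product space $W=W_0\oplus\cdots\oplus W_d$, with $\la W_i,W_j\ra=0$ for $i+j\neq d$, together with endomorphisms $\nu_b$ depending linearly on $b\in V$ and satisfying
\[ \nu_b^*=-\nu_b,\qquad \nu_b^2=0,\qquad \nu_bW_i\subset W_{i+1}\quad(W_{d+1}=0). \]
Let $\varepsilon$ act as $(-1)^i$ on $W_i$.

\begin{prop}\label{graded}
For a skew $\Lambda V$-module $W$ of length $d$, the data
\[ \mg=W\otimes\BB,\qquad N_b=\nu_b\otimes1,\qquad S_{b\otimes u}=\nu_b\varepsilon\otimes u \]
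satisfy \eqref{data}. The resulting Lie algebra is nilpotent of step at most $d+1$.
\end{prop}

\begin{proof}
The $\nu_b$ anticommute with each other and with $\varepsilon$, and $\varepsilon$ is symmetric because $d$ is even. So $\nu_b\varepsilon$ is symmetric and commutes with every $\nu_c$. This shows that $S_{b\otimes u}\in\spg(\mg)$ and gives the first two conditions in \eqref{data}. Since $\nu_b\varepsilon\nu_c\varepsilon=-\nu_b\nu_c$, we also have
\[ [S_{b\otimes u},S_{c\otimes v}]=-\nu_b\nu_c\otimes uv+\nu_c\nu_b\otimes vu=-(uv+vu)N_bN_c. \]
For $1\le k\le d$, a bracket of $k+1$ elements lies in $\big((W_k\oplus\cdots\oplus W_d)\otimes\BB\big)\oplus V$. For $k=d$ this space is central.
\end{proof}

We denote this Lie algebra by $\ggo_W$ and its simply connected Lie group by $G_W$. As a manifold, $G_W$ is $\RR^{4n}$ with $n=\dim V+\dim W$. If the inner products and the map $\nu$ are rational in some bases, then $\ggo_W$ has rational structure constants, and $G_W$ has a lattice by \cite{M}.

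\begin{rem}
The algebra in Theorem \ref{algebra} is a central extension followed by a semidirect product. This is the pattern of the symplectic double extensions of Medina and Revoy \cite{MR}; see \cite{BS} for a pseudo-K\"ahler version. The splitting of derivations into symmetric and skew parts is used in a similar way in \cite{CG}.
\end{rem}

\section{Invariant hypersymplectic structures on $\RR^{4n}$}

We now show that every Lie algebra of Theorem \ref{algebra} is hypersymplectic, by writing down its Levi-Civita connection.

Regard $\ggo=\mg\oplus(V\otimes\BB)$ as an orthogonal sum of Hermitian modules, with structure $(J,E,g)$. For $X,X'\in\mg$, $b\in V$, $\xi\in\ag$ and $\eta,\eta'\in V\otimes\BB$, define
\begin{equation}\label{LC}
\begin{aligned}
&\nabla_{b+\xi}X=(S_\xi-N_b)X, &&\nabla_\eta\eta'=0,\\
&\nabla_X\eta=-M_\eta X, &&\nabla_XX'\in V\otimes\BB,\quad g(\nabla_XX',\eta)=g(M_\eta X,X').
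\end{aligned}
\end{equation}
Clearly $\nabla_\eta\in\spg(\ggo)$. The restriction of $\nabla_X$ to $V\otimes\BB$ is the $\BB$-linear map $b\otimes q\mapsto-(N_bX)q$, and its restriction to $\mg$ is minus the adjoint of that map. Hence $\nabla_X\in\spg(\ggo)$ as well.

Next we compute the torsion. We have
\[ \nabla_bX-\nabla_Xb=0,\qquad \nabla_\xi X-\nabla_X\xi=D_\xi X, \]
and
\[ g(\nabla_XX'-\nabla_{X'}X,\,b+\xi)=g\big((M_{b+\xi}-M_{b+\xi}^*)X,X'\big)=2g(N_bX,X'). \]
Comparison with \eqref{bracket} shows that $\nabla$ is torsion-free. It preserves $g$, $J$ and $E$, so the forms $\omega_i$ are parallel and therefore closed. This proves the following result.

\begin{thm}\label{structure}
The triple $(J,E,g)$ defines a left-invariant hypersymplectic structure on any Lie group with Lie algebra $\ggo$. Its Levi-Civita connection is given by \eqref{LC}.
\end{thm}

\section{Holonomy and geodesics}

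Here we give a criterion for the holonomy of $G_W$ to be one of the groups $H_{n,k}$, and we study the geodesic equation. We then bound the holonomy of arbitrary hypersymplectic nilpotent groups of low step.

\subsection{The holonomy of $G_W$}

Write $\ggo_W=Y\otimes\BB$ with $Y=W\oplus V$, and put
\[ W'=W_1\oplus\cdots\oplus W_d,\qquad Y'=W'\oplus V=W_d^\perp. \]
For $y,y'\in Y$ we consider the endomorphisms
\[ y\cdot y'=y\la y',\cdot\ra+y'\la y,\cdot\ra,\qquad y\wedge y'=y\la y',\cdot\ra-y'\la y,\cdot\ra. \]
In this way $S^2Y'$ and $\Lambda^2Y'$ become the spaces of symmetric and of skew endomorphisms of $Y$ that vanish on $W_d$. Thus
\[ \hg=(\Lambda^2Y'\otimes1)\oplus(S^2Y'\otimes\im\BB) \]
is the annihilator in $\spg(\ggo_W)$ of the totally null submodule $W_d\otimes\BB$. It is the Lie algebra of $H_{n,k}$ with $k=2\dim W_d$.

For $w\in W$ define $K_w:V\to W'$ by $K_wb=\nu_bw$. Maps defined on $V$ will be extended to $Y$ by zero on $W$. By \eqref{LC},
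\begin{equation}\label{nablaw}
\nabla_{w\otimes q}=-K_w\otimes q+K_w^*\otimes\bar q.
\end{equation}
This operator kills $W_d\otimes\BB$, and so do $N_b$ and $S_\xi$. Hence $\nabla_x\in\hg$ for all $x\in\ggo_W$.

Let $\cJ\subset S^2Y'$ be the smallest subspace which contains all the operators $\Sigma_w=K_w+K_w^*$ and is closed under the Jordan product $\Sigma\circ\Sigma'=\Sigma\Sigma'+\Sigma'\Sigma$. Set
\[ \cK=\{K\in\Hom(V,W'):K+K^*\in\cJ\}. \]
The passage from $\cJ$ to a Lie algebra in the next proof is the classical one of Tits \cite{T}.

\begin{prop}\label{criterion}
Assume that $\dim V\geq3$, $W_{d/2}\neq0$ and $\cK=\Hom(V,W')$. Then $G_W$ has holonomy group $H_{n,k}$, where $k=2\dim W_d$. The same holds for $\Gamma\backslash G_W$, for any lattice $\Gamma$.
\end{prop}

\begin{proof}
We first show that $\cJ=S^2Y'$. By hypothesis, $b\cdot w\in\cJ$ for all $b\in V$ and $w\in W'$. So $\cJ$ contains
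\begin{equation}\label{jordan}
(b\cdot w)\circ(c\cdot w')=\la b,c\ra\,w\cdot w'+\la w,w'\ra\,b\cdot c
\end{equation}
for $b,c\in V$ and $w,w'\in W'$. Let $\{b_i\}$ be an orthogonal basis of $V$, and let $\pi_i$ be the orthogonal projection onto $\RR b_i$. Taking for $w=w'$ a non-null vector of $W_{d/2}$, we get $b_i\cdot b_j\in\cJ$ for $i\neq j$. The square of $b_i\cdot b_j$ is a non-zero multiple of $\pi_i+\pi_j$. As $\dim V\geq3$, each $\pi_i$ lies in $\cJ$, so $S^2V\subset\cJ$. Now \eqref{jordan} gives $S^2W'\subset\cJ$, and therefore $\cJ=S^2Y'$.

Let $\lgo\subset\hg$ be the Lie algebra generated by the operators $\nabla_x$. For symmetric $\Sigma,\Sigma'$ and $i\neq j$ we have
\begin{equation}\label{tits}
\begin{aligned}
[\Sigma\otimes u_i,\Sigma'\otimes u_j]&=(\Sigma\circ\Sigma')\otimes u_iu_j,\\
[\Sigma\otimes u_i,\Sigma'\otimes u_i]&=\pm[\Sigma,\Sigma']\otimes1.
\end{aligned}
\end{equation}
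So the space of symmetric $\Sigma$ with $\Sigma\otimes\im\BB\subset\lgo$ is closed under $\circ$. It contains every $\Sigma_w$ by \eqref{nablaw}, hence it contains $\cJ=S^2Y'$. Moreover,
\[ (y\cdot y)\circ(y'\cdot y')=4\la y,y'\ra\,y\cdot y',\qquad [y\cdot y,y'\cdot y']=4\la y,y'\ra\,y\wedge y', \]
and the pairs with $\la y,y'\ra\neq0$ are dense in $Y'\times Y'$. Thus the brackets \eqref{tits} with $\Sigma,\Sigma'\in S^2Y'$ span $\hg$. We conclude that $\lgo=\hg=[\hg,\hg]$.

The holonomy algebra $\hol$ of a left-invariant connection is the smallest space of endomorphisms that contains all $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and is stable under brackets with all $\nabla_x$ (\cite[Ch.~X, \S4]{KN}). So $\hol$ is an ideal of $\lgo$, and $x\mapsto\nabla_x$ induces a Lie algebra homomorphism $\ggo_W\to\lgo/\hol$. Its image contains a set of generators, so it is onto. Therefore $\lgo/\hol$ is nilpotent and equal to its derived algebra, which forces $\hol=\hg$.

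Finally, read in a left-invariant frame, parallel transport along any curve solves a linear equation with coefficients in $\hg$. It thus belongs to $H_{n,k}$. Since the frame descends to $\Gamma\backslash G_W$ and $H_{n,k}$ is connected, both holonomy groups equal $H_{n,k}$.
\end{proof}

\subsection{Geodesics}

A left-invariant metric is complete if and only if every solution of $\dot x=-\nabla_xx$ in the Lie algebra is defined on all of $\RR$. Write $x=X+b+\xi$ with $X\in\mg$, $b\in V$ and $\xi\in\ag$. By \eqref{LC} the equation becomes
\begin{equation}\label{geodesic}
\begin{cases}
\dot b=0,\\
\dot X=(2N_b+D_\xi^*)X,\\
g(\dot\xi,\xi')=-g(M_{\xi'}X,X)\quad\text{for all }\xi'\in\ag.
\end{cases}
\end{equation}

Suppose that $W$ has length 2, and write $X=X_0+X_1+X_2$ with $X_i\in W_i\otimes\BB$. Then $b$ and $X_0$ are constant. The pair $(X_1,\xi)$ satisfies
\[ \dot X_1=2N_bX_0+D_\xi^*X_0,\qquad g(\dot\xi,\xi')=-2g(M_{\xi'}X_0,X_1). \]
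This is an affine system with constant coefficients, so its solutions are global. The remaining component $X_2$ is a primitive of $(2N_b+D_\xi^*)X_1$. We have proved:

\begin{thm}\label{complete}
If $W$ has length $2$, the hypersymplectic metric of $G_W$ is complete.
\end{thm}

For any length, the operators $D_\xi^*$ commute. So, given $Z\in\mg$ and a curve $\mu(t)$ in $\ag$, the first two equations of \eqref{geodesic} are solved by
\[ b=0,\qquad \xi=\dot\mu,\qquad X=\exp(D_\mu^*)Z. \]
Let $P(\mu)=\frac12g(X,X)$, regarded as a function on $\ag$. Then $dP(\xi')=g(D_{\xi'}^*X,X)=g(M_{\xi'}X,X)$. Since $S_\mu$ is skew and commutes with the symmetric operator $M_\mu$, the third equation reads
\begin{equation}\label{newton}
\ddot\mu=-\grad P(\mu),\qquad P(\mu)=\tfrac12\,g\big(\exp(2M_\mu)Z,Z\big).
\end{equation}
We will use this in \S 5.3.

\subsection{Restrictions in step 2 and step 3}

In this subsection $G$ is any non-trivial simply connected nilpotent Lie group with a left-invariant hypersymplectic structure. Its Lie algebra is $\ggo$, of dimension $4n$, with centre $\zg$ and derived algebra $\ggo'$. Let $\pg\subset\ggo$ be the $\BB$-submodule of parallel left-invariant vector fields.

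For $z\in\zg$ we have $\nabla_xz=\nabla_zx$, and hence
\begin{equation}\label{adJz}
\ad_{Jz}=\nabla_{Jz}-J\nabla_z.
\end{equation}
In particular, $\ad_{Jz}$ commutes with $J$. The two terms on the right are skew and symmetric, respectively. If $Jz$ is also central they must both vanish, so
\begin{equation}\label{parallel}
\zg\cap J\zg\subset\pg.
\end{equation}

\begin{thm}\label{bounds}
{\rm (i)} If the step of $G$ is at most $3$, then $\zg\cap J\zg\neq0$. Consequently the holonomy group lies in a conjugate of $H_{n,1}$.

{\rm (ii)} If the step of $G$ is at most $2$, then $(G,g)$ is a symmetric space with abelian holonomy.
\end{thm}

\begin{proof}
(i) Suppose that $\zg\cap J\zg=0$. We first note that
\begin{equation}\label{observation}
z\in\zg\ \text{ and }\ [Jz,\ggo]\subset\zg\quad\text{imply}\quad z=0.
\end{equation}
Indeed, the image of $\ad_{Jz}$ is then a $J$-invariant subspace of $\zg$. So it is zero, and $z\in\zg\cap J\zg$. Since $[\ggo',\ggo]\subset\zg$, it follows from \eqref{observation} that $\zg\cap J\ggo'=0$.

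Fix a non-zero $z\in\zg$ and let $D=\ad_{Jz}$. For $w\in\ggo'$ we have $Dw\in\zg$ and $JDw=DJw\in\ggo'$. Hence $D\ggo'=0$. As $D$ is a derivation, the $\zg$-valued form $\Phi(x,y)=[Dx,y]$ is then symmetric. The integrability of $J$, applied to the pair $(Dx,y)$, gives
\[ \Phi(Jx,Jy)-\Phi(x,y)=J\big(\Phi(Jx,y)+\Phi(x,Jy)\big). \]
Both sides lie in $\zg\cap J\zg=0$, so $\Phi(Jx,y)=-\Phi(x,Jy)$.

We now use the closed forms. Since $d\omega_3=0$ and $z$ is central, $\omega_2(Jz,\cdot)=-\omega_3(z,\cdot)$ vanishes on $\ggo'$. Then $d\omega_2(Jz,x,y)=0$ reads $\omega_2(Dx,y)=\omega_2(Dy,x)$, and so $\omega_2(Dx,\ggo')=0$. In turn, $d\omega_2(Dx,y,v)=0$ says that
\[ \tau(x,y,v)=\omega_2(\Phi(x,y),v) \]
is symmetric in $y$ and $v$. Thus $\tau$ is totally symmetric, and
\[ \tau(Jx,y,v)=-\tau(x,Jy,v)=\tau(x,y,Jv)=-\tau(Jx,y,v). \]
Hence $\Phi=0$, that is, $[Jz,\ggo]\subset\zg$. This contradicts \eqref{observation}.

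By \eqref{parallel}, the submodule $\pg$ is therefore non-zero. It meets $\ker(E-\Id)$ non-trivially, and the holonomy group fixes it pointwise.

(ii) Let $z\in\zg$. The image of $\ad_{Jz}$ is central and $J$-invariant, so it lies in $\pg$ by \eqref{parallel}. The same is then true of the image of $E\ad_{Jz}E=\nabla_{Jz}+J\nabla_z$. Subtracting \eqref{adJz}, we find that $\nabla_xz=\nabla_zx\in\pg$ for all $x$. Also $\nabla_{[x,y]}z=0$ by the Koszul formula, since both vectors are central. Therefore $R(x,y)$ vanishes on $\zg$, and hence on the submodule $\sg$ generated by $\zg$.

Modulo $\sg$, the expression $\nabla_xy$ is symmetric in $x,y$ and $\BB$-linear in $y$. So $\nabla_{Jx}Ey$ is congruent to both $EJ\nabla_xy$ and $JE\nabla_xy$. It follows that $\nabla_xy\in\sg$ for all $x,y$.

By its symmetries, the curvature 4-tensor vanishes as soon as one argument lies in $\sg$. Thus $\nabla R=0$, and the holonomy algebra is spanned by the operators $R(x,y)$. These kill $\sg$ and take values in $\sg$, so their products vanish. Finally, every left-invariant metric on a 2-step nilpotent group is complete (\cite{Gu}), so $G$ is globally symmetric.
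\end{proof}

\begin{rem}
The assertion on holonomy in (ii) is the hypersymplectic counterpart of \cite[Theorem 6.1]{ABB}.
\end{rem}

\section{Explicit examples}

We apply the construction to three kinds of data. The first has $S=0$ and gives 2-step groups. The second consists of modules of length 2 and yields our main theorem. The third consists of modules of length 4, for which the holonomy is larger but completeness is lost.

\subsection{Non-flat metrics on 2-step nilpotent groups}

Take $\mg=\BB$ and $V=\RR b$ with $\la b,b\ra=1$. Let $S=0$, and let $N=N_b$ be left multiplication by $\nu=u_1+u_2$. Since $\nu^2=0$, the conditions \eqref{data} hold, and \eqref{bracket} is the bracket \eqref{eight}. The derived algebra is non-zero and lies in $\nu\BB\oplus V$, which is central. So we obtain a 2-step nilpotent hypersymplectic Lie algebra of dimension 8, with rational structure constants.

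For $X,X',X''\in\mg$, formula \eqref{LC} gives
\[ \nabla_{X'}X''=-b\otimes\overline{X'}\nu X'',\qquad \nabla_X\nabla_{X'}X''=\nu X\overline{X'}\nu X''. \]
The element $w=X\overline{X'}-X'\overline X$ is imaginary, so
\[ \nu w\nu=(\nu w+w\nu)\nu=2\re(\nu w)\,\nu=4g(NX,X')\,\nu. \]
Hence $[\nabla_X,\nabla_{X'}]X''=4g(NX,X')NX''$. On the other hand, $\nabla_{[X,X']}X''=-2g(NX,X')NX''$. Therefore
\[ R(X,X')X''=6\,g(NX,X')\,NX'', \]
which is not identically zero. Taking products with flat abelian factors, and using \cite{Gu} for completeness, we arrive at the following result.

\begin{thm}\label{twostep}
For every $n\geq2$ there is a $2$-step nilpotent Lie group of dimension $4n$ which admits lattices and carries a complete, non-flat, left-invariant hypersymplectic structure.
\end{thm}

The bound on $n$ is sharp, because pseudo-K\"ahler metrics on unimodular Lie algebras of dimension 4 are flat (\cite{O}).

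\subsection{Complete metrics with holonomy $H_{n,6}$}

Let $V=\RR^m$, $m\geq3$, with the Euclidean inner product. Choose skew matrices $\Omega_{12},\Omega_{13},\Omega_{23}$ such that
\begin{equation}\label{generate}
\Omega_{12},\ \Omega_{13},\ \Omega_{23}\ \text{ generate $\End(V)$ as an algebra with unit.}
\end{equation}
Put $\Omega_{ji}=-\Omega_{ij}$ and $\Omega_{ii}=0$. Let $W_0$ have basis $s_1,s_2,s_3$, and let $W_2=W_0^*$, paired with $W_0$ by evaluation. The bilinear form
\begin{equation}\label{form}
\la s_i\otimes b,s_j\otimes c\ra=\la b,\Omega_{ij}c\ra
\end{equation}
on $W_0\otimes V$ is symmetric. Let $W_1$ be the quotient by its radical. For $s\in W_0$ let $\nu_bs$ be the class of $s\otimes b$. For $p\in W_1$ define $\nu_bp\in W_2$ by $\la\nu_bp,s\ra=-\la p,\nu_bs\ra$, and put $\nu_bW_2=0$. Then $\nu_b$ is skew, and
\[ \la\nu_b^2s_i,s_j\ra=-\la b,\Omega_{ij}b\ra=0. \]
So $W=W_0\oplus W_1\oplus W_2$ is a skew $\Lambda V$-module of length 2, with $W_1\neq0$.

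\begin{prop}\label{lengthtwo}
For this module, $\cK=\Hom(V,W')$.
\end{prop}

\begin{proof}
Write $K_i=K_{s_i}$ and $\Sigma_i=K_i+K_i^*$. By \eqref{form}, $K_i^*K_j=\Omega_{ij}$. The $\Sigma_i$ preserve the non-degenerate subspace $U=V\oplus W_1$ and vanish on $U^\perp$. Let $\cA\subset\End(U)$ be the span of the non-empty words in $\Sigma_1,\Sigma_2,\Sigma_3$. We have
\[ \Sigma_i\Sigma_j=\Omega_{ij}+K_iK_j^*,\qquad \Sigma_j\Sigma_i^2\Sigma_j=-\Omega_{ij}^2, \]
where $\Omega_{ij}$ lies in the diagonal block $\End(V)$ and $K_iK_j^*$ in the block $\End(W_1)$. The second identity shows that $\cA\cap\End(V)\neq0$, because a non-zero real skew matrix has non-zero square. The first shows that $\cA\cap\End(V)$ is stable under left and right multiplication by the $\Omega_{ij}$. By \eqref{generate} it is a non-zero ideal of $\End(V)$, so $\End(V)\subset\cA$.

The images of the $K_i$ span $W_1$. Multiplying $\End(V)$ by the $\Sigma_i$ on either side, we see that $\cA$ contains $\Hom(V,W_1)$ and $\Hom(W_1,V)$. Hence $\cA=\End(U)$.

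We now use Cohn's theorem \cite{C}: in the free real associative algebra on three generators, every element fixed by the reversal of words is a Jordan polynomial in the generators. Reversal of a word in the $\Sigma_i$ gives its adjoint, so $T+T^*\in\cJ$ for all $T\in\cA$. In particular, $S^2V\subset\cJ$.

For $T\in S^2V$ and $K\in\cK$ we have $T\circ(K+K^*)=KT+(KT)^*$, so $KT\in\cK$. Symmetric matrices generate $\End(V)$, and thus $K_w\End(V)\subset\cK$ for all $w\in W$. It remains to see that the images of the $K_w$ span $W'$, and we already know that they span a space containing $W_1$. Suppose that a non-zero $s\in W_0$ is orthogonal to all $\nu_bW_1$. Then $K_s=0$, so the alternating map $(s',s'')\mapsto K_{s'}^*K_{s''}$ factors through the plane $W_0/\RR s$. All the $\Omega_{ij}$ are then multiples of one matrix, contrary to \eqref{generate}. So the spaces $\nu_bW_1$ span $W_2$.
\end{proof}

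It remains to exhibit matrices satisfying \eqref{generate} and to compute the dimension. Let $m\geq4$, let $e_1,\dots,e_m$ be the standard basis of $V$, and take
\[ \Omega_{12}=\sum_{\substack{1\leq j<m\\ j\text{ odd}}}j\;e_j\wedge e_{j+1},\qquad
\Omega_{13}=\sum_{\substack{1\leq j<m\\ j\text{ even}}}j\;e_j\wedge e_{j+1}. \]
The matrix $\Omega_{12}^2+\Omega_{13}^2$ is diagonal. Its first entry is $-1$ and the others are at most $-4$, so the projection onto $\RR e_1$ is a polynomial in it. Moreover, $e_1$ is a cyclic vector for the skew tridiagonal matrix $\Omega_{12}+\Omega_{13}$, and hence for its transpose. Thus \eqref{generate} holds for any $\Omega_{23}$.

On $s_1\otimes t+s_2\otimes x+s_3\otimes y$, the quadratic form of \eqref{form} equals
\[ 2\la t,\Omega_{12}x+\Omega_{13}y\ra+2\la x,\Omega_{23}y\ra. \]
The $k$-th component of $\Omega_{12}x+\Omega_{13}y$ is
\[ kx_{k+1}-(k-1)y_{k-1}\quad(k\text{ odd}),\qquad ky_{k+1}-(k-1)x_{k-1}\quad(k\text{ even}), \]
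where terms with index $0$ or $m+1$ are omitted. These $m$ linear forms are non-zero and involve disjoint sets of variables, so they are independent. Complete them to a system of coordinates for $(x,y)$. A shift of $t$ then absorbs all terms of $\la x,\Omega_{23}y\ra$ that involve them. Hence $\dim W_1=2m+r$, where $r$ is the rank of $\la x,\Omega_{23}y\ra$ on their common kernel $L$, and
\[ n=\dim V+\dim W=3m+6+r. \]
The only coordinates vanishing on $L$ are $x_2$, and $x_{m-1}$ or $y_{m-1}$ according as $m$ is even or odd. The other relations make $y_3$ proportional to $x_1$, $x_4$ to $y_2$, $y_5$ to $x_3$, and so on. This gives the following table.
\[
\begin{array}{c|c|c|c|c}
m & \Omega_{23} & \la x,\Omega_{23}y\ra\text{ on }L & r & n\\ \hline
\geq4 & 0 & 0 & 0 & 18,21,24,\dots\\
4 & e_1\wedge e_3 & x_1^2/2 & 1 & 19\\
\geq4 & e_1\wedge e_2 & x_1y_2 & 2 & 20,23,26,\dots\\
\geq4 & e_1\wedge e_m & x_1y_m-x_my_1 & 4 & 22,25,28,\dots
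\end{array}
\]

All these data are rational, so $G_W$ has lattices. The metric is complete by Theorem \ref{complete}. As $\dim W_2=3$, the holonomy is $H_{n,6}$ by Propositions \ref{criterion} and \ref{lengthtwo}. The step is at most 3 by Proposition \ref{graded}, and it equals 3 by Theorem \ref{bounds}(ii). This establishes our main result.

\begin{thm}\label{main}
For every $n\geq18$ there is a $3$-step nilpotent Lie group $G$, diffeomorphic to $\RR^{4n}$ and admitting lattices, with a complete left-invariant hypersymplectic structure whose holonomy group is
\[ H_{n,6}\supset\Sp(2n-12,\RR). \]
For every lattice $\Gamma$, the induced structure on the compact nilmanifold $\Gamma\backslash G$ is complete and has the same holonomy group.
\end{thm}

\begin{rem}
The curvature operators of these metrics need not be nilpotent. Indeed $[s_1\otimes1,s_2\otimes1]=0$, so by \eqref{nablaw} the operator $R(s_1\otimes1,s_2\otimes1)$ acts on $V$ as $-2\Omega_{12}$.
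\end{rem}

\subsection{Incomplete metrics with holonomy $H_{n,2}$}

Let $m\geq4$ be even. Let $V$ have an orthogonal basis $b_1,\dots,b_m$, with $\la b_i,b_i\ra=-1$ for $i=2,3$ and $\la b_i,b_i\ra=1$ otherwise. In terms of the dual basis, put
\[ \varphi=(b^1\wedge b^2+\cdots+b^{m-1}\wedge b^m)^2. \]
We view $\varphi$ as a linear form on $\Lambda V$ that vanishes outside degree 4, and we write the product of $\Lambda V$ by juxtaposition. Let $v\mapsto v^t$ be the anti-automorphism of $\Lambda V$ equal to $-\Id$ on $V$. It is the identity in degrees 3 and 4. So $\la v,w\ra=\varphi(v^tw)$ is symmetric, and left multiplication $\nu_b$ by $b\in V$ is skew. The quotient $W$ of $\Lambda V$ by the radical of this form is a skew $\Lambda V$-module of length 4.

The radical does not meet $V$, and the form is non-degenerate on $\Lambda^2V$. For the latter claim, note that the Gram matrix of the $m/2$ monomials $b_{2i-1}b_{2i}$ is a non-zero multiple of the invertible matrix $(1-\delta_{ij})$, while each of the other monomials pairs non-trivially with exactly one monomial. Therefore $W_0,\dots,W_4$ have dimensions $1,m,\binom m2,m,1$, and
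\[ n=2+\tfrac12m(m+5). \]

Let us check that $\cK=\Hom(V,W')$. The expression $\Sigma\Sigma'\Sigma''+\Sigma''\Sigma'\Sigma$ is a Jordan polynomial, so $\cK$ is closed under
\[ \{K,K',K''\}=K(K')^*K''+K''(K')^*K. \]
Let $I:V\to W_1$ be the map $K_w$ for $w=1$. For $v\in W_2$ the endomorphism $\Omega_v=K_v^*I$ satisfies $\la b,\Omega_vc\ra=\varphi(vbc)$. By the non-degeneracy on $\Lambda^2V$, it runs through all of $\sog(V)$. Now
\[ \{I,K_v,I\}=2I\Omega_v,\qquad \{I\Omega_{v'},K_v,I\}=I(\Omega_v\circ\Omega_{v'}). \]
Since $m\geq3$, Jordan products of skew endomorphisms span the symmetric ones. Hence $I\End(V)\subset\cK$. Choose $v$ with $\Omega_v$ invertible. For $w\in W$ and $T\in\End(V)$,
\[ \{K_w,K_v,IT\}=K_w\Omega_vT+ITK_v^*K_w, \]
and so $K_w\End(V)\subset\cK$. The images of the $K_w$ span $W'$, which proves the claim. By Proposition \ref{criterion}, the holonomy group is $H_{n,2}$.

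We next solve \eqref{newton} with $Z=(1+b_4)\otimes1$. Write $\mu=\sum_{a=1}^3\mu_a\otimes u_a$ with $\mu_a\in V$. The operators $M_a=M_{\mu_a\otimes u_a}$ commute and have square zero, so
\[ \exp(2M_\mu)=(\Id+2M_1)(\Id+2M_2)(\Id+2M_3). \]
The vector $Z$ is null. A product of one or two distinct $M_a$ sends it into $W\otimes\im\BB$, which is orthogonal to $Z$. Using $u_3u_2u_1=1$, we are left with
\[ P(\mu)=4\,g(M_1M_2M_3Z,Z)=8\,\varphi(\mu_1\mu_2\mu_3b_4). \]
Let $\mu^0=\sum_{a=1}^3b_a\otimes u_a$ and $\kappa=8\varphi(b_1b_2b_3b_4)\neq0$. At the point $f\mu^0$, with $f\in\RR$, we have $dP(b_i\otimes u_a)=\kappa f^2\delta_{ia}$. Our choice of signs gives $g(b_a\otimes u_a,b_a\otimes u_a)=1$, so $\grad P(f\mu^0)=\kappa f^2\mu^0$. Consequently
\[ \mu(t)=-\frac{6}{\kappa t^2}\,\mu^0 \]
solves \eqref{newton}, and $\xi=\dot\mu$ is unbounded as $t\to0$. The data are again rational, and we obtain:

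\begin{thm}\label{incomplete}
Let $m\geq4$ be even and $n=2+m(m+5)/2$. There is a compact nilmanifold of dimension $4n$ and step at most $5$ with an invariant hypersymplectic structure which is geodesically incomplete and has holonomy group $H_{n,2}\supset\Sp(2n-4,\RR)$.
\end{thm}

\section{Final comments and questions}

The signs of the squares $u_i^2$ play no role in the proofs of Theorems \ref{algebra}, \ref{structure} and \ref{complete}, nor in the proof that $\hol=\hg$. We may therefore replace $\BB$ by the quaternions $\HH$. The modules of \S 5.2 then give complete indefinite hyperk\"ahler 3-step nilmanifolds whose holonomy algebra contains $\spg(p,q)$, where $(p,q)$ is the signature of $V\oplus W_1$. Their Levi-Civita connection is the Obata connection. So the Obata holonomy algebra of a hypercomplex nilmanifold, which is abelian in step 2 by \cite{ABB}, can be non-solvable in step 3.

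We have not determined the largest holonomy group in step 3. By Theorems \ref{bounds} and \ref{main}, for $n\geq18$ the least $k$ such that $H_{n,k}$ occurs satisfies $1\leq k\leq6$. We also do not know whether incomplete examples exist in step 3 or 4.

Finally, can a nilpotent Lie group of higher step carry a left-invariant hypersymplectic metric with holonomy $\Sp(2n,\RR)$? By \eqref{parallel}, its centre would have to satisfy $\zg\cap J\zg=0$. The question seems close to the $\HH$-solvability problem for hypercomplex nilmanifolds studied in \cite{Go,ABB}.

\end{document}
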